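# Sharp step-size conditions for Markovian stochastic approximation with discontinuous dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recursion $\theta_{n+1}=\theta_n+\gamma_{n+1}H_{\theta_n}(X_{n+1})$, stabilized by restarts, when $\{X_n\}$ is a controlled Markov chain satisfying a drift condition of order $p>1$. We prove stability as soon as $\sum\gamma_n^p<\infty$, and almost sure convergence if, in addition, the stationary values of the Lyapunov function have an empty interior. No regularity of $\theta\mapsto H_\theta(x)$, no rate of ergodicity and no modulus of continuity of the kernels is required. Under the Hölder assumptions of Fort, Moulines, Schreck and Vihola, we also determine the step sizes which ensure convergence without the empty interior condition, both for smooth and for merely $C^1$ Lyapunov functions. Each of the three summability conditions is shown to be necessary, for every non-increasing step-size sequence.

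## 1. Introduction

Let $\Theta\subseteq\mathbb R^d$ be open, let $(\mathsf X,\mathcal X)$ be a countably generated measurable space, and let $\{P_\theta,\theta\in\Theta\}$ be a jointly measurable family of Markov kernels with invariant distributions $\pi_\theta$. Stochastic approximation (SA) looks for the zeros of the mean field $h(\theta)=\pi_\theta(H_\theta)$ by iterating
$$X_{n+1}\sim P_{\theta_n}(X_n,\cdot),\qquad \theta_{n+1}=\theta_n+\gamma_{n+1}H_{\theta_n}(X_{n+1}).\tag{1.1}$$
Throughout, $\{\gamma_n,n\ge1\}$ is deterministic, positive and non-increasing, with $\sum_n\gamma_n=\infty$. Our aim is to find exactly which step sizes guarantee almost sure convergence when $\theta\mapsto H_\theta(x)$ may be discontinuous.

The classical analysis [1, 4] relies on the regularity in $\theta$ of the solution of the Poisson equation. Discontinuous dynamics are considered in [11, 15, 16]. The work closest to ours is that of Fort, Moulines, Schreck and Vihola [8], who study the restarted algorithm of [1, 6]. They assume geometric ergodicity, a drift condition of order $p$, $\upsilon$-Hölder kernels, and an $\alpha$-Hölder condition on $H$ in an averaged sense. For $\gamma_n=\gamma_0(n+1)^{-\beta}$, their Theorem 2.1 gives stability when
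$$\frac{1+\eta/p}{1+\eta}<\beta\le1,\qquad \eta=\alpha\wedge\upsilon .\tag{1.2}$$
It gives convergence to the stationary set $\mathcal L$ of a Lyapunov function $w$ if, moreover, either $w(\mathcal L)$ has an empty interior, or $\nabla w$ is locally Lipschitz and $p\ge2$.

Larger steps are known to be admissible in other settings. Large deviation methods allow slowly decreasing steps under exponential estimates on the noise [7, 11]. Lauand and Meyn [12] cover every $\beta\in(0,1)$ for controlled Markov noise, with Lipschitz dynamics and kernels and a Donsker–Varadhan drift condition, which provides moments of all orders. Nguyen, Nguyen, Nguyen and Maguluri [14] obtain the condition $\sum\gamma_n^p<\infty$ for martingale difference noise and a Lipschitz mean field, and show that it is sharp among polynomial steps; they do not treat Markovian noise. Both [12] and [14] use global assumptions to dispense with restarts, a question we do not address. Yaji and Bhatnagar [17], building on [5], allow set-valued dynamics and weak Feller kernels with several invariant laws. They assume a compact state space, bounded iterates and $\sum\gamma_n^2<\infty$.

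We replace (1.2) by conditions of the form $\sum\gamma_n^{1+s}<\infty$. Define
$$s_0=p-1,\qquad \frac1{s_1}=\max\Big\{\frac1\upsilon,\ \frac1\alpha+\frac1{p-1}\Big\},\qquad \frac1{s_2}=\frac1\eta+\frac1{(p\wedge2)-1}.\tag{1.3}$$
Under the standing assumptions of [8], the results are as follows.

| Conclusion | Extra hypothesis on $w$ | Exact condition | Case $\alpha=\upsilon=1$, $p=4$ | Same case in [8] |
|---|---|---|---|---|
| stability | none | $\sum\gamma_n^{p}<\infty$ | $\beta>1/4$ | $\beta>5/8$ |
| convergence | $w(\mathcal L)$ has an empty interior | $\sum\gamma_n^{p}<\infty$ | $\beta>1/4$ | $\beta>5/8$ |
| convergence | $\nabla w$ locally Lipschitz | $\sum\gamma_n^{1+s_1}<\infty$ | $\beta>4/7$ | $\beta>5/8$ |
| convergence | none | $\sum\gamma_n^{1+s_2}<\infty$ | $\beta>2/3$ | not covered |

Here "exact" means that whenever the series diverges, the conclusion fails for some model satisfying the assumptions. Moreover, sufficiency in the first two lines needs neither the Hölder assumptions nor geometric ergodicity.

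Section 2 contains the algorithm, the assumptions and the theorems. Section 3 gives applications and counterexamples. The proofs are in Sections 4 and 5.

## 2. Main results

Fix compact sets $\mathcal K_i\subset\operatorname{int}\mathcal K_{i+1}$, $i\ge0$, with union $\Theta$, and a point $(x_\star,\theta_\star)\in\mathsf X\times\mathcal K_0$. We use the algorithm of [8].

**Algorithm.** For $i=0,1,\dots$, perform *run $i$*: start from $(x_\star,\theta_\star)$ and iterate (1.1) with the steps $\gamma_{i+1},\gamma_{i+2},\dots$ until the parameter leaves $\mathcal K_i$.

The algorithm is *stable* if, almost surely, some run never ends. It *converges to a set $S$* if it is stable and, almost surely, $\mathrm d(\theta_n,S)\to0$ and $|\theta_{n+1}-\theta_n|\to0$ along the last run. All the limit points then lie in one connected component of $S$.

For $W:\mathsf X\to[1,\infty)$, write $|f|_W=\sup|f|/W$ and $\|\mu\|_W=\sup_{|f|_W\le1}|\mu(f)|$. Suprema over Borel sets of parameters are universally measurable, and we extend kernels to such functions without further mention. We first list the assumptions of [8]. In each of them, $\mathcal K$ is an arbitrary compact subset of $\Theta$, on which the constants $C,\lambda,\varrho,b$ may depend.

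**H1.** $H$ is jointly measurable and, for a measurable $W\geq 1$, $\sup_{\theta\in\mathcal K}|H_\theta|_W<\infty$.

**H2.**

- (a) Each $P_\theta$ has a unique invariant distribution $\pi_\theta$.
- (b) For some $\lambda\in(0,1)$, $\|P_\theta^l(x,\cdot)-\pi_\theta\|_W\le C\lambda^lW(x)$ and $\pi_\theta(W)\le C$ for all $\theta\in\mathcal K$, $x\in\mathsf X$, $l\ge0$.
- (c) For a fixed $p>1$ and some $\varrho\in(0,1)$, $P_\theta W^p\le\varrho W^p+b$ for all $\theta\in\mathcal K$.

**H3.** For a fixed $\upsilon\in(0,1]$, $\|P_\theta(x,\cdot)-P_{\theta'}(x,\cdot)\|_W\le C|\theta-\theta'|^\upsilon W(x)$ for all $\theta,\theta'\in\mathcal K$, $x\in\mathsf X$.

**H4.** For a fixed $\alpha\in(0,1]$, $\pi_\theta(\mathcal H_{\theta,\delta})\le C\delta^\alpha$ for all $\theta\in\mathcal K$, $\delta>0$, where
$$\mathcal H_{\theta,\delta}(x)=\sup\{|H_{\theta'}(x)-H_\theta(x)|:\theta'\in\mathcal K,\ |\theta'-\theta|\le\delta\}.$$

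**H5.** There is a $C^1$ function $w:\Theta\to[0,\infty)$ with compact sublevel sets such that $\langle\nabla w,h\rangle\le0$ and $\mathcal L=\{\langle\nabla w,h\rangle=0\}$ is compact.

In our first theorem, H2(b) and H3 are replaced by a qualitative condition.

**A1.** For every $\theta\in\Theta$, every bounded measurable $f$ and every $R<\infty$, uniformly on $\{W\le R\}$,
$$\lim_{m\to\infty}\frac1m\sum_{k=0}^{m-1}P_\theta^kf=\pi_\theta(f),\qquad \lim_{\theta'\to\theta}P_{\theta'}f=P_\theta f .$$

Assumption H4 is dropped. The mean field may then be discontinuous, so we state the Lyapunov condition for an upper envelope, as is done for differential inclusions [15, 17].

**A2.** There is a $C^1$ function $w:\Theta\to[0,\infty)$ with compact sublevel sets such that $\mathcal L^*=\{f^*\ge0\}$ is compact, where
$$F_\theta(x)=\langle\nabla w(\theta),H_\theta(x)\rangle,\qquad f^*(\theta)=\int\lim_{\delta\downarrow0}\sup_{|\theta'-\theta|\le\delta}F_{\theta'}(x)\,\pi_\theta(\mathrm dx).$$

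Clearly H2(b) and H3 imply A1. Under H4, the map $\theta'\mapsto H_{\theta'}(x)$ is continuous at $\theta$ for $\pi_\theta$-almost every $x$. This continuity property alone gives $f^*=\langle\nabla w,h\rangle$, and H5 then implies A2 with $\mathcal L^*=\mathcal L$.

**Theorem 2.1.** *Assume H1, H2(a), H2(c), A1, A2 and $\sum_n\gamma_n^p<\infty$. Then the algorithm is stable. If $w(\mathcal L^*)$ has an empty interior, it converges to $\mathcal L^*$.*

The proof is given in Section 4.3. The Hölder exponents matter only when the empty interior condition is removed.

**Theorem 2.2.** *Assume H1–H5 and one of the following conditions:*

1. *$\nabla w$ is locally Lipschitz and $\sum_n\gamma_n^{1+s_1}<\infty$;*
2. *$\sum_n\gamma_n^{1+s_2}<\infty$.*

*Then the algorithm converges to $\mathcal L$.*

The proof is given in Section 4.4. For polynomial steps, (1.2) reads $\sum\gamma_n^{1+s}<\infty$ with
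$$\frac1s=\frac1\eta+\frac1{p-1}+\frac1{\eta(p-1)} .$$
Since $s<s_1<s_0$, both alternatives of [8, Theorem 2.1] are strictly improved for all $(p,\alpha,\upsilon)$, and the restriction $p\ge2$ disappears. Also, $s\le s_2$ when $p\le2+1/\eta$. In that range, the theorem of [8] holds with neither of its two extra hypotheses.

**Theorem 2.3.** *Fix $p>1$, $\alpha,\upsilon\in(0,1]$ and $\{\gamma_n\}$. Consider all the models which satisfy H1–H5 with these exponents, and all starting points.*

1. *The algorithm is always stable if and only if $\sum\gamma_n^p<\infty$.*
2. *It converges to $\mathcal L$ whenever $w(\mathcal L)$ has an empty interior if and only if $\sum\gamma_n^p<\infty$.*
3. *It converges to $\mathcal L$ whenever $\nabla w$ is locally Lipschitz if and only if $\sum\gamma_n^{1+s_1}<\infty$.*
4. *It always converges to $\mathcal L$ if and only if $\sum\gamma_n^{1+s_2}<\infty$.*

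*Proof.* Sufficiency is given by Theorems 2.1 and 2.2. Necessity follows from Proposition 3.2 if $\sum\gamma_n^p=\infty$, and from Proposition 3.3 otherwise. ∎

## 3. Examples

### 3.1. Quantiles and spatial medians

Consider two of the fields studied in [8]:
$$H_\theta(x)=\kappa-\mathbf 1_{\{\phi(x)\le\theta\}},\quad \theta\in\mathbb R;\qquad\qquad H_\theta(x)=\frac{x-\theta}{|x-\theta|}\mathbf 1_{\{x\ne\theta\}},\quad x,\theta\in\mathbb R^d.$$
Here $\kappa\in(0,1)$ and $\phi$ is measurable. Given a distribution $\pi$, let $Q$ be the set of $\kappa$-quantiles of $\phi$ under $\pi$ in the first case, and the set of spatial medians of $\pi$ in the second.

**Proposition 3.1.** *Assume H2(a), H2(c) and A1, with $\pi_\theta=\pi$ for all $\theta$. If $\sum\gamma_n^{p'}<\infty$ for some finite $p'$, the algorithm converges to $Q$.*

The proof is in Section 5.1. Every $\beta\in(0,1]$ is allowed. The bounded density and the first moment assumed in [8] are not needed; in particular, $\pi$ may have atoms.

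### 3.2. Failure of stability

**Proposition 3.2.** *If $\sum\gamma_n^p=\infty$, there are a model satisfying H1–H5 with $\alpha=\upsilon=1$, $w(\theta)=|\theta|^2$ and $\mathcal L=\{0\}$, and a starting point, for which almost surely every run ends.*

The proof is in Section 5.3. Note that H3 and H4 with exponent $1$ imply the same conditions with any smaller exponent. For martingale noise and polynomial steps, an analogous result appears in [14].

### 3.3. Failure of convergence

**Proposition 3.3.** *Let $s\in\{s_1,s_2\}$, and assume $\sum\gamma_n^p<\infty$ and $\sum\gamma_n^{1+s}=\infty$. There are a model in dimension $4$ satisfying H1–H5 with exponents $(p,\alpha,\upsilon)$, and a starting point, for which the algorithm is stable and $\limsup_n\mathrm d(\theta_n,\mathcal L)\ge1$ almost surely. If $s=s_1$, the function $w$ can be taken $C^\infty$.*

The proof is in Section 5.4.

## 4. Proofs

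Section 4.1 establishes a maximal inequality, and Section 4.2 constructs a substitute for the solution of the Poisson equation. Theorems 2.1 and 2.2 are proved in Sections 4.3 and 4.4. We set
$$q=p\wedge2,\qquad r=q-1 .$$

Fix a compact set $\mathcal K\subset\Theta$ containing $\theta_\star$, a compact neighbourhood $\mathcal K'\subset\Theta$ of $\mathcal K$, and steps $\rho_j=\gamma_{i+j}$ for some $i\ge0$. We work with a process confined to $\mathcal K$. It starts from $(x_\star,\theta_\star)$ and evolves by
$$X_j\sim P_{\theta_{j-1}}(X_{j-1},\cdot),\qquad\theta_j^+=\theta_{j-1}+\rho_jH_{\theta_{j-1}}(X_j),$$
with $\theta_j=\theta_j^+$ if $\theta_j^+\in\mathcal K$, and $\theta_j=\theta_{j-1}$ otherwise. It follows (1.1) until the time $\sigma=\inf\{j\geq1:\theta_j^+\notin\mathcal K\}$. Let $\{\mathcal F_j\}$ be its filtration, and put $W_j=W(X_j)$. Constants denoted by $C$ may change from line to line. In Sections 4.1–4.3 they do not depend on $i$, on the index $N$, or on the weights $a_j$ below.

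Take $\varrho,b$ from H2(c) on $\mathcal K'$, and set $\lambda_0=\varrho^{1/p}$, $b_0=b^{1/p}$ and $c_0=(1+b_0)/(1-\lambda_0)$. For $\theta\in\mathcal K'$, Jensen's inequality gives $P_\theta W\le\lambda_0W+b_0$. Hence $P^k_\theta W\le c_0W$ and $\pi_\theta(W)\le c_0$. By H1 and H2(c),
$$|\theta_j-\theta_{j-1}|\le|\theta_j^+-\theta_{j-1}|\le C_H\rho_jW_j,\qquad \mathbb E[W_j^p\mid\mathcal F_n]\le W_n^p+\frac b{1-\varrho}\quad(j\ge n).\tag{4.1}$$
In particular, $\rho_jW_j\to0$ almost surely if $\sum\rho_j^p<\infty$.

We use two standard facts. First, by Doob's inequality and the von Bahr–Esseen inequality [2], real martingale differences $d_j$ satisfy
$$\mathbb E\sup_m\Big|\sum_{j\le m}d_j\Big|^q\le C_q\sum_j\mathbb E|d_j|^q,\tag{4.2}$$
and $\sum d_j$ converges almost surely when the right-hand side is finite. Second, if $u_j\ge0$ and $\{a_j\}$ is non-negative and non-increasing, summation by parts gives
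$$\sum_{j=n}^ma_j(u_j-u_{j+1})\le a_nu_n.\tag{4.3}$$

### 4.1. A maximal inequality

The next bound is of Fuk–Nagaev type [9]. Its proof uses the iteration idea of Hoffmann-Jørgensen [10]. Since the conditional moments of the increments are unbounded, we iterate at return times to a sublevel set of $W$.

**Lemma 4.1.** *Assume H2(c), and let $c,\epsilon>0$. Let $\{D_j\}$ be martingale differences with $|D_{j+1}|\le c(W_j+W_{j+1})$. There is a constant $C$, depending on $\{D_j\}$ only through $c$, such that for all $N\ge1$ and all deterministic, non-negative, non-increasing $\{a_j,j\ge N\}$,*
$$\mathbb P\Big(\sup_{N\le n\le m}\sum_{j=n}^ma_j(D_{j+1}-\epsilon)>\epsilon\Big)\le C\sum_{j\ge N}a_j^p.$$

*Proof.* By scaling we may take $c=1$. We may also assume $a_N\le1$, since otherwise the bound is trivial. Fix an integer $k$ with $1+kr\ge p$, and set $e=\epsilon/(12k)$.

*Step 1: excursions.* Choose $R_0$ and $\varrho_1<1$ such that $P_\theta W^p\le\varrho_1W^p$ on $\{W>R_0\}$ for all $\theta\in\mathcal K$. Define
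$$\tau(n)=\inf\{j>n:W_j\le R_0\},\qquad S_n=\sum_{j=n}^{\tau(n)}W_j.$$
By induction, $\mathbb E[W_{n+l}^p\mathbf 1_{\{\tau(n)\ge n+l\}}]\le\varrho_1^{l-1}\mathbb EW_{n+1}^p$ for $l\ge1$. Thus $\tau(n)$ is finite, and $\sup_n\mathbb ES_n^p\le C$ by Minkowski's inequality. The event $\mathcal G=\{a_nS_n\le e\text{ for all }n\ge N\}$ therefore satisfies $\mathbb P(\mathcal G^c)\le C\sum_{j\ge N}a_j^p$. On $\mathcal G$,
$$\sum_{j=n}^{\tau(n)-1}a_j|D_{j+1}|\le2e\qquad\text{for all }n\ge N.\tag{4.4}$$

*Step 2: one interval.* Split $\{N,N+1,\dots\}$ into consecutive intervals $I$ with $1\le\sum_Ia_j\le2$, except possibly for an infinite last interval whose sum is at most $1$. Fix $I$, and let $M_m=\sum_{j\in I,\,j<m}a_jD_{j+1}$. Define stopping times by $\kappa_0=\tau(\min I)$ and
$$\nu_l=\inf\{m>\kappa_{l-1}:|M_m-M_{\kappa_{l-1}}|>e\},\qquad\kappa_l=\inf\{j\ge\nu_l:W_j\le R_0\}.$$
If $\nu_l$ is finite, then $\kappa_l=\tau(\nu_l-1)$. So on $\mathcal G$, (4.4) gives $|M_m|\le2e$ for $m\le\kappa_0$, and $|M_m-M_{\kappa_{l-1}}|\le3e$ for $\kappa_{l-1}\le m\le\kappa_l$. It follows that $\sup_m|M_m|\le3ke$ on $\mathcal G\cap\{\nu_k=\infty\}$.

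On $\{\kappa_{l-1}<\infty\}$ we have $W_{\kappa_{l-1}}\le R_0$. Hence (4.1) and the conditional form of (4.2) yield $\mathbb P(\nu_l<\infty\mid\mathcal F_{\kappa_{l-1}})\le C\sum_Ia_j^{1+r}$. By iteration and Jensen's inequality,
$$\mathbb P(\nu_k<\infty)\le C\Big(\sum_Ia_j^{1+r}\Big)^k\le C\sum_Ia_j^{1+kr}\le C\sum_Ia_j^p.$$

*Step 3.* Sum these bounds over $I$. Outside an event of probability at most $C\sum_{j\ge N}a_j^p$, the sum of $a_jD_{j+1}$ over any subinterval of any $I$ is at most $6ke=\epsilon/2$. The set $\{n,\dots,m\}$ meets at most $2+\sum_{j=n}^ma_j$ of the intervals $I$, and the lemma follows. ∎

**Corollary 4.2.** *Assume H2(c), and let $\epsilon>0$. For weights as in Lemma 4.1,*
$$\mathbb P\Big(\sup_{N\le n\le m}\sum_{j=n}^ma_j(W_j-c_0)>\epsilon\Big)\le C\sum_{j\ge N}a_j^p.\tag{4.5}$$
*Moreover, if $Z=W_N+\dots+W_{N+\ell-1}$ and $t\ge2c_0\ell$, then*
$$\mathbb E[Z\mathbf 1_{\{Z>t\}}]\le C\ell\,t^{1-p}.\tag{4.6}$$

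*Proof.* With $D_{j+1}=W_{j+1}-P_{\theta_j}W(X_j)$, we have
$$(1-\lambda_0)(W_j-c_0)\le W_j-W_{j+1}+D_{j+1}-1.$$
So (4.5) follows from (4.3), Markov's inequality for the variables $a_nW_n$, and Lemma 4.1. Now take $\epsilon=1$, $a_j=2/t$ for $N\le j<N+\ell$, and $a_j=0$ afterwards. This gives $\mathbb P(Z>t)\le C\ell t^{-p}$ for all $t\ge2c_0\ell$. Integration yields (4.6). ∎

### 4.2. A Poisson inequality

In this section we assume H1, H2(a), H2(c), A1 and A2. We use a one-sided version of the perturbed test function method [11].

**Lemma 4.3.** *For every $\epsilon>0$, there is a function $V\ge0$ with $|V|_W<\infty$ and the following property. For each $\vartheta\in\mathcal K$, there are $\delta>0$ and a bounded measurable $g\ge0$ such that*
$$F_{\theta'}\le f^*(\vartheta)+\epsilon+(g+V)-P_\theta(g+V)\qquad\text{whenever }|\theta-\vartheta|\vee|\theta'-\vartheta|\le\delta.\tag{4.7}$$
*Moreover, $f^*$ is upper semicontinuous.*

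*Proof.* Let $M=\sup_{\mathcal K'}|F_\theta|_W$. For $L\ge1$, set $V_L=\min(W,L^{1-p}W^p)$. This is a concave, increasing and subadditive function of $W^p$. Hence H2(c) and Jensen's inequality give $P_\theta V_L\le\lambda_0V_L+bL^{1-p}$ for $\theta\in\mathcal K'$. Therefore
$$W\mathbf 1_{\{W>L\}}\le V_L\le\frac{V_L-P_\theta V_L+bL^{1-p}}{1-\lambda_0},\qquad\pi_\theta(V_L)\le\frac{bL^{1-p}}{1-\lambda_0}.\tag{4.8}$$
Put $e=\epsilon/5$ and $c_1=(M+2c_0M+1)/(1-\lambda_0)$. Choose $L$ with $c_1bL^{1-p}\le e$, and let $V=c_1V_L$.

Fix $\vartheta\in\mathcal K$. By dominated convergence, there is a measurable $\bar F$ with $|\bar F|\le MW$ and $\pi_\vartheta(\bar F)\le f^*(\vartheta)+e$, such that $F_{\theta'}\le\bar F$ everywhere for all $\theta'$ near $\vartheta$. Indeed, take the supremum over a small ball, and replace it by $MW$ on a $\pi_\vartheta$-null set to make it $\mathcal X$-measurable. Define the bounded functions
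$$f=\bar F\mathbf 1_{\{W\le L\}},\qquad f_m=\frac1m\sum_{k=0}^{m-1}P_\vartheta^kf,\qquad g=\frac1m\sum_{k=0}^{m-1}\sum_{l=0}^{k-1}P_\vartheta^lf.$$
Then $\bar F\le f+MV_L$ and $f=f_m+g-P_\vartheta g$.

By A1, we can fix $m$ so that $f_m\le\pi_\vartheta(f)+e$ on $\{W\le L\}$. Since $|f_m-\pi_\vartheta(f)|\le2c_0MW$, we get
$$f_m\le\pi_\vartheta(f)+e+2c_0MV_L\quad\text{on }\mathsf X.$$
By A1 again, for $\theta$ near $\vartheta$ we have $|P_\theta g-P_\vartheta g|\le e$ on $\{W\le L\vee2\sup|g|\}$. Outside this set, the same difference is at most $W=V_L$. Altogether,
$$F_{\theta'}\le\pi_\vartheta(f)+2e+g-P_\theta g+(1-\lambda_0)c_1V_L.$$
By (4.8), $\pi_\vartheta(f)\le f^*(\vartheta)+2e$, and the last term is at most $V-P_\theta V+e$. This proves (4.7). Adding a constant makes $g$ non-negative.

Finally, take the supremum over $\theta'$ in (4.7) and integrate with respect to $\pi_\theta$. We obtain $f^*(\theta)\le f^*(\vartheta)+\epsilon$ for $|\theta-\vartheta|<\delta$. ∎

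We set $w=+\infty$ outside $\Theta$.

**Proposition 4.4.** *Let $\bar f$ be continuous on $\mathcal K$ with $\bar f>f^*$, and let $\epsilon>0$. Then, for all $N\geq1$,*
$$\mathbb P\Big(\sup_{N\le n\le m}\sum_{j=n}^m\big\{w(\theta_j^+)-w(\theta_{j-1})-\rho_j\bar f(\theta_{j-1})\big\}>\epsilon\Big)\le C\sum_{j\ge N}\rho_j^p.$$

*Proof.* By upper semicontinuity, there is $e\in(0,\epsilon/3]$ with $f^*+5e\le\bar f$ on $\mathcal K$. Apply Lemma 4.3 with $e$ at each $\vartheta\in\mathcal K$. Shrink the radius so that $\bar f\ge\bar f(\vartheta)-e$ on the part of the ball lying in $\mathcal K$. Finitely many open balls of half these radii cover $\mathcal K$. Let $g_l$ be the associated functions, let $\{\chi_l\}$ be a subordinate Lipschitz partition of unity, and put $U_\theta=V+\sum_l\chi_l(\theta)g_l$. Then
$$0\le U_\theta\le CW,\qquad\sup_{\mathsf X}|U_\theta-U_{\theta'}|\le C|\theta-\theta'|.$$
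Moreover, for some $\delta>0$,
$$F_{\theta'}\le\bar f(\theta')-3e+U_\theta-P_\theta U_\theta\qquad(\theta,\theta'\in\mathcal K,\ |\theta-\theta'|\le\delta).\tag{4.9}$$

Set $u_j=U_{\theta_j}(X_j)$ and $D_{j+1}=U_{\theta_j}(X_{j+1})-P_{\theta_j}U_{\theta_j}(X_j)$. Consider the event that $\rho_jW_j\le e'$ for all $j\ge N$. Its complement has probability at most $C\sum_{j\ge N}\rho_j^p$. Choose the constant $e'$ so small that, on this event and for $j\ge N$,
$$|\theta_j-\theta_{j-1}|\le\delta,\qquad\rho_ju_j\le e,\qquad\sup_{\mathsf X}|U_{\theta_{j+1}}-U_{\theta_j}|\le e,$$
$$w(\theta_j^+)-w(\theta_{j-1})\le\rho_j\{F_{\theta_{j-1}}(X_j)+eW_j/c_0\}.$$
The last bound uses the uniform continuity of $\nabla w$ on $\mathcal K'$. Apply (4.9) at the point $X_j$, with $\theta'=\theta_{j-1}$ and $\theta=\theta_j$. The $j$-th term of the sum in the statement is then at most
$$\rho_j(u_j-u_{j+1})+\rho_j(D_{j+1}-e)+\frac e{c_0}\rho_j(W_j-c_0).$$
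By (4.3), Lemma 4.1 and (4.5), each of the three resulting sums is at most $e$ for all $N\le n\le m$, outside an event of probability at most $C\sum_{j\ge N}\rho_j^p$. ∎

### 4.3. Proof of Theorem 2.1

Since $f^*$ is bounded and upper semicontinuous on $\mathcal K$, every compact set $B\subset\mathcal K\setminus\mathcal L^*$ admits a continuous function $\bar f_B>f^*$ on $\mathcal K$ which equals a negative constant $-c_B$ on $B$. For non-empty $B$, take $-c_B+L\,\mathrm d(\cdot,B)$ with $c_B$ small and $L$ large.

*Step 1: crossings.* Let $a<a'$ satisfy $[a,a']\cap w(\mathcal L^*)=\emptyset$. We claim that
$$\mathbb P\big(\exists\,n,m:\ N\le n\le m\le\sigma,\ w(\theta_{n-1})\le a,\ w(\theta_m^+)>a'\big)\le C\sum_{j\ge N}\rho_j^p.\tag{4.10}$$
Let $B=\mathcal K\cap w^{-1}([a,a'])$. On the event in (4.10), choose $n,m$ with $m-n$ minimal. Then $\theta_j=\theta_j^+\in B$ for $n\le j<m$. The sum in Proposition 4.4 with $\bar f=\bar f_B$ therefore exceeds $a'-a-\rho_N\sup|\bar f_B|$. This proves (4.10) when $\rho_N\sup|\bar f_B|\le(a'-a)/2$. In the opposite case, (4.10) holds after enlarging $C$.

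*Step 2: stability.* Take $a>w(\theta_\star)\vee\max_{\mathcal L^*}w$, $a'=a+1$ and $\mathcal K=\{w\le a'\}$. By (4.10) with $N=1$,
$$\mathbb P(\sigma<\infty)\le C\sum_{n>i}\gamma_n^p .$$
For large $i$ we have $\mathcal K\subset\mathcal K_i$. Hence, for large $i$, run $i$ ends with conditional probability at most $1/2$ given that it starts. The algorithm is stable.

From now on, $i$ is arbitrary and $\mathcal K=\mathcal K_i$. It suffices to prove convergence almost surely on $\{\sigma=\infty\}$. We already know that $|\theta_j-\theta_{j-1}|\to0$.

*Step 3: almost surely on $\{\sigma=\infty\}$, if $w(\theta_n)$ converges, then $\mathrm d(\theta_n,\mathcal L^*)\to0$.* Let $B$ range over the intersections of $\mathcal K$ with closed rational balls disjoint from $\mathcal L^*$. By Proposition 4.4 and (4.5), almost surely on $\{\sigma=\infty\}$ and for each such $B$,
$$w(\theta_m)-w(\theta_n)\le\sum_{j=n+1}^m\rho_j\bar f_B(\theta_{j-1})+o(1),\qquad|\theta_m-\theta_n|\le C_Hc_0\sum_{j=n+1}^m\rho_j+o(1),$$
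as $n\to\infty$, uniformly in $m\geq n$.

Suppose that a subsequence of $\{\theta_n\}$ tends to a point outside $\mathcal L^*$. Choose one of the balls containing this point in its interior. Fix a small $t>0$, and let $m$ be the first index with $\sum_{j=n+1}^m\rho_j\ge t$. For large $n$ in the subsequence, the second inequality gives $\theta_n,\dots,\theta_m\in B$. The first then gives $w(\theta_m)-w(\theta_n)\le-c_Bt+o(1)$. So $w(\theta_n)$ does not converge.

*Step 4.* Suppose that the compact set $w(\mathcal L^*)$ has an empty interior. If $\liminf w(\theta_n)<\limsup w(\theta_n)$, some interval $[a,a']$ with rational endpoints and disjoint from $w(\mathcal L^*)$ is crossed upwards infinitely often. Letting $N\to\infty$ in (4.10) shows that this has probability zero on $\{\sigma=\infty\}$. Step 3 completes the proof. ∎

### 4.4. Proof of Theorem 2.2

Assume H1–H5. Let $\|\cdot\|$ be the operator norm associated with $|\cdot|_W$, and let $\Pi_\theta f=\pi_\theta(f)$. The following perturbation bounds are standard; compare [8, Section 4.2].

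**Lemma 4.5.** *The function $h$ is $\eta$-Hölder on $\mathcal K'$. For $\theta,\theta'\in\mathcal K'$ and $l\ge0$,*
$$\|(P_\theta^l-\Pi_\theta)-(P_{\theta'}^l-\Pi_{\theta'})\|\le C(l+1)\lambda^l|\theta-\theta'|^\upsilon.$$

*Proof.* The identity $\Pi_\theta-\Pi_{\theta'}=\Pi_\theta(P_\theta-P_{\theta'})\sum_{l\ge0}(P_{\theta'}^l-\Pi_{\theta'})$ gives the case $l=0$. Together with H1 and H4, it gives the claim on $h$. For $l\ge1$, we have $P_\theta^l-\Pi_\theta=Q_\theta^l$ with $Q_\theta=P_\theta-\Pi_\theta$. Now use H2(b), H3 and
$$Q_\theta^l-Q_{\theta'}^l=\sum_{m=0}^{l-1}Q_\theta^m(Q_\theta-Q_{\theta'})Q_{\theta'}^{l-1-m}.\qquad∎$$

Let $k(j)$ be the integer $k$ such that $2^{-k-1}<\rho_j\le2^{-k}$. Finitely many values of $k$, and hence of $j$, may be ignored in what follows.

**Proposition 4.6.** *Let $0<s\le s_1$ and $\sum\rho_j^{1+s}<\infty$. Let $A_k:\mathcal K\to\mathbb R^d$ satisfy*
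$$|A_k(\theta)|\le C,\qquad|A_k(\theta)-A_k(\theta')|\le C2^{k(r-s)}|\theta-\theta'|^r.\tag{4.11}$$
*Set $Y_j=\langle A_{k(j)}(\theta_{j-1}),H_{\theta_{j-1}}(X_j)-h(\theta_{j-1})\rangle$. Then $\sum_j\rho_jY_j$ converges almost surely.*

*Proof.* Note that $|Y_j|\le CW_j$, $s\le\upsilon$ and $s<\alpha\wedge(p-1)\le r$. Cut the finite interval $\{j:k(j)=k\}$ into consecutive blocks of length $\ell=k^2$ and a shorter remainder. Discard the first block and the remainder. Since $\sum k^22^{-k}<\infty$, the discarded terms form an almost surely absolutely convergent series. Each remaining block has the form $I=\{n+\ell+1,\dots,n+2\ell\}$, where $n=n(I)$ and $k(j)=k$ for $n<j\le n+2\ell$. Fix such a block.

*Step 1: a frozen function.* Let $f$ be a function of $x$, which may depend on $\theta_n$, with $|f|_W\le C$. We show that, for $j\in I$,
$$\mathbb E\Big|\mathbb E\big[\langle A_k(\theta_{j-1}),f(X_j)-\pi_{\theta_{j-1}}(f)\rangle\mid\mathcal F_n\big]\Big|\le C2^{-ks}.\tag{4.12}$$
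Put $\Psi_l(\theta,x)=\langle A_k(\theta),(P_\theta^l-\Pi_\theta)f(x)\rangle$. For $m>n$, we have $\mathbb E[\Psi_l(\theta_{m-1},X_m)\mid\mathcal F_{m-1}]=\Psi_{l+1}(\theta_{m-1},X_{m-1})$. The conditional expectation in (4.12) therefore equals
$$\Psi_{j-n}(\theta_n,X_n)+\sum_{m=n+1}^{j-1}\mathbb E\big[\Psi_{j-m}(\theta_m,X_m)-\Psi_{j-m}(\theta_{m-1},X_m)\mid\mathcal F_n\big].$$
The first term is bounded by $C\lambda^{k^2}W_n$. By Lemma 4.5, (4.1) and (4.11), the difference with $j-m=l$ is bounded by
$$C(l+1)\lambda^lW_m\big\{2^{k(r-s)}(2^{-k}W_m)^r+(2^{-k}W_m)^s\big\}\le C(l+1)\lambda^l2^{-ks}W_m^q.$$
This proves (4.12). The same proof applies to a scalar $f$, with $A_k$ replaced by $1$.

*Step 2: the cost of freezing.* Set
$$R=2^{ks/(p-1)},\qquad\delta=C_H2^{-k}R,\qquad Z=\sum_{m=n+1}^{n+2\ell}W_m,\qquad\mathcal H=\mathcal H_{\theta_n,\delta}.$$
Since $1/s\ge1/\alpha+1/(p-1)$, we have $\delta^\alpha\le C2^{-ks}$. Let $\widetilde Y_j$ be the scalar product in (4.12) for $f=H_{\theta_n}$.

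On $\{Z\le R\}$ we have $|\theta_{j-1}-\theta_n|\le\delta$. On this event, with $c=\sup_{k,\theta}|A_k(\theta)|$,
$$|Y_j-\widetilde Y_j|\le c\{\mathcal H(X_j)+\pi_{\theta_{j-1}}(\mathcal H)\},\qquad\mathcal H\le2\mathcal H_{\theta_{j-1},2\delta},$$
so that $\pi_{\theta_{j-1}}(\mathcal H)\le C\delta^\alpha$ by H4. On $\{Z>R\}$ we use $|H_\theta|_W+|\mathcal H|_W\le C$. In both cases,
$$|Y_j-\widetilde Y_j|\le c\{\mathcal H(X_j)-\pi_{\theta_{j-1}}(\mathcal H)\}+C\delta^\alpha+CW_j\mathbf 1_{\{Z>R\}}.$$
The first term has expectation at most $C2^{-ks}$, by the scalar form of (4.12). For large $k$ we have $R\ge4c_0\ell$, and (4.6) gives $\sum_{j\in I}\mathbb E[W_j\mathbf 1_{\{Z>R\}}]\le C\ell2^{-ks}$. Combining these bounds with (4.12) for $\widetilde Y_j$, we find that $B_I=\sum_{j\in I}\rho_jY_j$ satisfies
$$\mathbb E\big|\mathbb E[B_I\mid\mathcal F_{n(I)}]\big|\le C\ell2^{-k(1+s)}\le C\sum_{j\in I}\rho_j^{1+s}.\tag{4.13}$$

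*Step 3: fluctuations.* Since $s<r$ and $\ell=k^2$,
$$\mathbb E\Big(\sum_{j\in I}\rho_j|Y_j|\Big)^q\le C(\ell2^{-k})^{1+r}\le C\sum_{j\in I}\rho_j^{1+s}.\tag{4.14}$$
List the blocks in increasing order. The variables $B_I-\mathbb E[B_I\mid\mathcal F_{n(I)}]$ are martingale differences along the blocks of even rank, and also along those of odd rank. By (4.2) and (4.14), both series converge almost surely. By (4.13), $\sum_IB_I$ converges almost surely. Finally, (4.14) shows that the partial sums within a block tend to zero almost surely. ∎

*Proof of Theorem 2.2.* Let $s=s_1$ in case 1 and $s=s_2$ in case 2. We have $s_2\le s_1<p-1$, so Theorem 2.1 gives stability. By Step 3 of its proof, it suffices to show that $w(\theta_j)$ converges almost surely on $\{\sigma=\infty\}$.

We construct functions $w_k$ whose gradients $A_k=\nabla w_k$ satisfy (4.11) on $\mathcal K'$, and such that
$$\sum_k\sup_{\mathcal K}|w_k-w|<\infty,\qquad\langle\nabla w_k,h\rangle\le C2^{-ks}\ \text{ on }\mathcal K.\tag{4.15}$$
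In case 1, take $w_k=w$.

In case 2, extend $w$ from a neighbourhood of $\mathcal K'$ to a compactly supported $C^1$ function. Let $w_k=w*\varphi_k$, where $\varphi_k$ is a standard mollifier of radius $\epsilon_k=2^{-ks/\eta}$. Then $|w_k-w|\le C\epsilon_k$, $|\nabla w_k|\le C$, and
$$|\nabla w_k(\theta)-\nabla w_k(\theta')|\le C\min(1,|\theta-\theta'|/\epsilon_k)\le C\epsilon_k^{-r}|\theta-\theta'|^r.$$
This is (4.11), because $1/s=1/\eta+1/r$ gives $sr/\eta=r-s$. For $\theta\in\mathcal K$ and large $k$, H5 and Lemma 4.5 give the commutator bound
$$\langle\nabla w_k(\theta),h(\theta)\rangle\le\int\langle\nabla w(\theta-y),h(\theta)-h(\theta-y)\rangle\varphi_k(y)\,\mathrm dy\le C\epsilon_k^\eta.$$
So (4.15) holds.

Let $v_j=w_{k(j)}(\theta_j)$. On $\{\sigma=\infty\}$ and for large $j$, the segment $[\theta_{j-1},\theta_j]$ lies in $\mathcal K'$. Taylor's formula, (4.11) and (4.15) then give $v_j\le v_{j-1}+e_j$, where
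$$e_j=\rho_jY_j+C\rho_j^{1+s}W_j^q+\sup_{\mathcal K}|w_{k(j)}-w_{k(j-1)}|.$$
The series $\sum e_j$ converges almost surely, by Proposition 4.6, (4.1), (4.15) and the monotonicity of $k(j)$. The sequence $v_j-\sum_{m\le j}e_m$ is thus bounded and eventually non-increasing. Hence $v_j$ converges, and so does $w(\theta_j)$. ∎

## 5. Proofs of Section 3

### 5.1. Proof of Proposition 3.1

Necessarily $p'>1$. Replacing $(W,p)$ by $(W^{p/p'},p')$ preserves H2(c) and A1, and H1 holds because $H$ is bounded.

In both examples, $-H_\theta(x)$ is a subgradient of a convex $1$-Lipschitz function $\theta\mapsto\ell(\theta,x)$, namely $(\theta-\phi(x))_+-\kappa\theta$ or $|x-\theta|$. The function $M(\theta)=\int\{\ell(\theta,x)-\ell(0,x)\}\pi(\mathrm dx)$ is convex and coercive, and $Q$ is its compact convex set of minimizers.

Let $\bar\theta$ be the projection of $\theta$ on $Q$, and take $w(\theta)=|\theta-\bar\theta|^2/2$. Then $\nabla w(\theta)=\theta-\bar\theta$, so $F_\theta(x)\le\ell(\bar\theta,x)-\ell(\theta,x)$. The right-hand side is continuous in $\theta$. Hence $f^*(\theta)\le M(\bar\theta)-M(\theta)<0$ outside $Q$, while $f^*=0$ on $Q$. Theorem 2.1 applies with $\mathcal L^*=Q$ and $w(Q)=\{0\}$. ∎

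### 5.2. Common ingredients of the counterexamples

We number the steps of run $i$ by $n=i+1,i+2,\dots$, so that step $n$ always uses $\gamma_n$. We let the recursion continue beyond the end of the run whenever it remains defined. Constants, and the meaning of "large $n$", may depend on $i$.

**Kernels.** Let $\mu_\theta$ be the law of an innovation $\omega$, and let $V\ge1$ satisfy $\sup_\theta\mu_\theta(V^p)<\infty$. The state $x=(\omega',\omega)$ records the previous and the current innovation:
$$P_\theta((\omega',\omega),\cdot)=\delta_\omega\otimes\mu_\theta,\qquad W^p(x)=V^p(\omega')+2V^p(\omega).$$
Then $P_\theta^2(x,\cdot)=\pi_\theta=\mu_\theta\otimes\mu_\theta$ and $P_\theta W^p\le W^p/2+C$, so H2 holds. Also,
$$\|P_\theta(x,\cdot)-P_{\theta'}(x,\cdot)\|_W\le3W(x)\|\mu_\theta-\mu_{\theta'}\|_V,$$
so H3 can be checked on $\mu_\theta$. The components of $\omega$ will be independent under $\mu_\theta$, and $\varepsilon$ always denotes a symmetric random sign. The point $x_\star$ is arbitrary.

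**Regular time scales.** Assume $\sum\gamma_n^{p+1}<\infty$ and $\sum\gamma_n^{1+s}=\infty$ for some $s>0$. Put $t_n=\gamma_1+\dots+\gamma_n$. Let $\Gamma(t)=\gamma_n$ on $(t_{n-1},t_n]$, and $\Gamma_m=\Gamma(2^m)$.

**Lemma 5.1.** *Let $A=4^{1/s}$. There is a set $\mathcal M$ of positive integers with $\sum_{m\in\mathcal M}2^m\Gamma_m^s=\infty$ such that, for all $m\in\mathcal M$,*
$$\Gamma_{m-1}\le A\Gamma_m,\qquad A^{-m}\le\Gamma_m\le1\wedge C2^{-m/p}.$$

*Proof.* We have $t\,\Gamma(t)^p\le\int\Gamma^p=\sum\gamma_n^{p+1}$, which gives the upper bound for large $m$. Put $c_m=2^m\Gamma_m^s$. Since $\int\Gamma^s=\infty$, we have $\sum c_m=\infty$. The indices $1\le m\le N$ with $c_m\le c_{m-1}/2$ contribute at most $\frac12\sum_{m=0}^{N-1}c_m$ to $\sum_{m=1}^Nc_m$. The sum over the other indices therefore diverges, and these indices satisfy $\Gamma_{m-1}\le A\Gamma_m$. Remove from them those with $c_m\le2^{-m}$, and finitely many more. ∎

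For $m\in\mathcal M$, let $I_m=\{n:0.72\le2^{-m}t_n\le0.78\}$, and let $\mathcal I=\bigcup_{m\in\mathcal M}I_m$. For large $m\in\mathcal M$ and $n\in I_m$, both $\gamma_n$ and $\gamma_{n+1}$ lie in $[\Gamma_m,A\Gamma_m]$. Moreover,
$$\sum_{n\in I_m}\gamma_n\sim0.06\cdot2^m,\qquad\text{hence}\qquad\sum_{n\in\mathcal I}\gamma_n^{1+s}=\infty.\tag{5.1}$$

**A clock.** The first coordinate $z$ of $\theta$ will follow
$$z_n=z_{n-1}-\gamma_n\Lambda(z_{n-1}),\qquad\Lambda(z)=\operatorname{sign}(z)\,z^2e^{-1/|z|},$$
from $z_\star=1/\gamma_1$. In every run, $z_n$ is deterministic and decreases to $0$. Since $1/z_n-1/z_{n-1}\sim\gamma_ne^{-1/z_{n-1}}$, we have $e^{1/z_n}-e^{1/z_{n-1}}\sim\gamma_n$. Hence $e^{1/z_n}\sim t_n$.

Fix a Lipschitz function $\chi$ with values in $[0,1]$, supported in $[0.6,0.9]$ and equal to $1$ on $[0.7,0.8]$. For $m\in\mathcal M$, put $\chi_m(z)=\chi(2^{-m}e^{1/z})\mathbf 1_{\{z>0\}}$. These functions have disjoint supports and Lipschitz constants $O(m^2)$. For large $n$,
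$$n\in I_m\ \Longrightarrow\ \chi_m(z_{n-1})=1,\qquad\quad\chi_m(z_{n-1})>0\ \Longrightarrow\ \gamma_n\in[\Gamma_m,A\Gamma_m].\tag{5.2}$$

**Rare large innovations.** Let $R_0=1$, and let $R_m\ge\Gamma_m^{-c}$ for $m\in\mathcal M$, with some $c>0$. When $\omega$ has a component $J\in\{0\}\cup\mathcal M$, we take
$$\mu_\theta(J=m)=\chi_m(z)R_m^{-p}\quad(m\in\mathcal M),\qquad V=R_J.\tag{5.3}$$
Then $\mu_\theta(V^p)\le2$. By Lemma 5.1, $\sum_m m^2R_m^{1-p}<\infty$, so the law of $J$ is Lipschitz in $z$ for $\|\cdot\|_V$.

### 5.3. Proof of Proposition 3.2

Suppose first that $\sum\gamma_n^{p+1}=\infty$. Take $\Theta=\mathbb R$, $H_\theta(x)=-\theta+\omega$ and $V=1\vee|\omega|$, where $\omega$ is symmetric and $\mathbb P(|\omega|>t)=t^{-p-1}$ for $t\ge1$. The assumptions hold. By the second Borel–Cantelli lemma, $\gamma_n|\omega_n|$ is unbounded. No run can therefore stay in a compact set.

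Otherwise, use Section 5.2 with $s=p-1$. Choose $1\le N_m\to\infty$ such that $\sum_{\mathcal M}2^m\Gamma_m^{p-1}N_m^{-p}=\infty$, and set $R_m=N_m/\Gamma_m$. Take $\omega=(\varepsilon,J)$, $\theta=(z,y)\in\mathbb R^2$, $\theta_\star=(z_\star,0)$ and
$$H_\theta(x)=(-\Lambda(z),\ -y+\varepsilon R_J).$$
Then H1–H5 hold as stated. In a given run, the $J_n$ are independent, because $z_n$ is deterministic. By (5.1)–(5.3),
$$\sum_{m\in\mathcal M}\sum_{n\in I_m}\mathbb P(J_n=m)\ge c\sum_{m\in\mathcal M,\ m\text{ large}}2^m\Gamma_m^{p-1}N_m^{-p}=\infty.$$
Infinitely many of these events occur, and on each of them $\gamma_nR_{J_n}\ge N_m$. Hence $\{y_n\}$ is unbounded and the run ends. ∎

### 5.4. Proof of Proposition 3.3

The mean flow will have an invariant circle on which the motion is one-way and the equilibria fill a half-circle. Such flows are classical examples of chain recurrence; see [3] for the role of this notion in SA. The task is to make the noise carry the iterates across the half-circle at the critical step sizes.

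**Reduction.** Let $\theta=(z,y,\zeta)\in\Theta=\mathbb R^2\times(\mathbb C\setminus\{0\})$ and $\theta_\star=(z_\star,0,1)$. We will choose a $C^1$ function $u$ with $u(0)=0$, laws $\mu_\theta$ depending only on $(z,y)$, and real functions $B,G$ of $(z,y,x)$ with $|G|\le W$. Their means under $\pi_\theta$ will be functions of $y$ satisfying
$$y\bar B(y)<0\quad(y\ne0),\qquad\bar G=-u'\bar B.\tag{5.4}$$
With $\Phi=\arg\zeta+u(y)$, define
$$H_\theta(x)=\Big(-\Lambda(z),\ B,\ \zeta\big\{1-|\zeta|+\mathrm i[(\sin\Phi)_++G]\big\}\Big),$$
$$w(\theta)=z^2+y^2+|\zeta|+|\zeta|^{-1}+\cos\Phi.$$
The sublevel sets of $w$ are compact, and $w$ is $C^\infty$ when $u=0$. By (5.4),
$$\langle\nabla w,h\rangle=-2z\Lambda(z)+2y\bar B(y)-\frac{(|\zeta|-1)^2(|\zeta|+1)}{|\zeta|}-(\sin\Phi)_+^2.$$
So H5 holds with $\mathcal L=\{z=y=0,\ |\zeta|=1,\ \operatorname{Im}\zeta\le0\}$. Once H1–H4 are checked, Theorem 2.1 gives stability.

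Write $G_n$ for the value of $G$ at step $n$. Along a run which never ends, $\gamma_nW_n\to0$. For large $n$, the increment of $\arg\zeta_n$ is thus
$$\Delta_n=\arctan\frac{\gamma_n[(\sin\Phi_{n-1})_++G_n]}{1+\gamma_n(1-|\zeta_{n-1}|)}\ge\gamma_nG_n-C\gamma_n^2W_n^2,\tag{5.5}$$
and $\Delta_n\to0$. It suffices to prove that the partial sums of $\sum\Delta_n$ are unbounded above. Indeed, $\arg\zeta_n$ then accumulates at $\pi/2$ modulo $2\pi$, which gives $\limsup\mathrm d(\theta_n,\mathcal L)\ge1$.

**Case 1: $\sum\gamma_n^2=\infty$.** Take $\omega=\varepsilon$, $V=1$, $u=0$, $B=-y$ and $G=\varepsilon$. All the assumptions hold. For large $n$, and as long as the run lasts, $\Delta_n$ has a non-negative conditional mean and a conditional variance at least $c\gamma_n^2$. A martingale with bounded increments is almost surely unbounded above on the event where its conditional variances have an infinite sum [13, Chapter VII]. Applying this to the centred increments, stopped at the end of the run, proves the claim.

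In the remaining cases we assume $\sum\gamma_n^2<\infty$, so that $\sum\gamma_n^q<\infty$. The process $(X_n,z_n,y_n)$ does not depend on $\zeta$ and is defined for all $n\geq i$, with $\sup_n\mathbb EW_n^p<\infty$. Thus $\sum(\gamma_nW_n)^q<\infty$, and hence $\sum\gamma_n^2W_n^2<\infty$, almost surely. For $l\in\{1,2\}$, the series $\sum\gamma_n(G_n-\mathbb E[G_n\mid\mathcal F_{n-l}])$ is a sum of $l$ martingales, and converges by (4.2). In view of (5.5), it suffices to show that in every run, for $l=1$ or $l=2$,
$$\sum_n\gamma_n\mathbb E[G_n\mid\mathcal F_{n-l}]=+\infty\quad\text{a.s. on }\mathcal B=\{\sup_n|y_n|<\infty\}.\tag{5.6}$$
For $a\in(0,1]$, put $\psi_a(y)=\operatorname{sign}(y)(|y|\wedge1)^a$.

**Case 2: $s=s_1=\upsilon$.** Let $\omega=(\varepsilon,\varsigma)$, where $\varsigma$ is a random sign with mean $\psi_\upsilon(y)$. Take $V=1$, $u=0$ and
$$B=-y+\varepsilon-\varepsilon',\qquad G=\varepsilon'\varsigma.$$
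Then (5.4) and H1 hold, H3 holds with exponent $\upsilon$, and H4 holds with exponent $1$.

The variable $v_n=y_n-\gamma_n\varepsilon_n$ is $\mathcal F_{n-1}$-measurable. Hence
$$\mathbb E[G_{n+1}\mid\mathcal F_{n-1}]=\tfrac12\{\psi_\upsilon(v_n+\gamma_n)-\psi_\upsilon(v_n-\gamma_n)\}\ge0.\tag{5.7}$$
Furthermore, $v_n=(1-\gamma_n)v_{n-1}+(\gamma_{n-1}-\gamma_n-\gamma_n\gamma_{n-1})\varepsilon_{n-1}$. So for large $n$, the quantity $d_n=|v_n|+\gamma_n$ satisfies
$$d_n\le(1-\gamma_n)d_{n-1}+2\gamma_n\gamma_{n-1}.$$
In particular, $d_n$ is bounded. For $n\in I_m$, iterate this inequality from the first index $n_0$ with $t_{n_0}\ge2^{m-1}$. For large $m$, Lemma 5.1 gives
$$d_n\le C\exp(-2^m/5)+2\Gamma_{m-1}\le C\gamma_n .$$
For large $n\in\mathcal I$, the quantity (5.7) is therefore at least $\upsilon\gamma_nd_n^{\upsilon-1}\ge c\gamma_n^\upsilon$. By (5.1), (5.6) holds with $l=2$.

**Case 3: $s=s_1$ and $1/s=1/\alpha+1/(p-1)$.** Set $R_m=\Gamma_m^{-s/(p-1)}$ and $\delta_m=A\Gamma_mR_m$. Then
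$$R_m^{1-p}=\Gamma_m^s=(\Gamma_mR_m)^\alpha\le\delta_m^\alpha.$$
Let $\omega=(J,\xi)$, with $\xi$ uniform on $[0,2\pi)$. Take $u=0$ and
$$B=-y+\mathbf 1_{\{J\ne0\}}R_J\cos(\xi+y/\delta_J),\qquad G=\mathbf 1_{\{J'\ne0\}}R_{J'}\sin(\xi'+y/\delta_{J'}).$$
Then $\bar B=-y$ and $\bar G=0$. Assumption H1 holds, and H3 holds with exponent $1$. Assumption H4 follows from
$$\sum_m\chi_m(z)R_m^{1-p}\min(2,\delta/\delta_m)\le2\delta^\alpha .$$

Given $\mathcal F_{n-1}$ and $J_n=m\in\mathcal M$, the phase $\tilde\xi=\xi_n+y_{n-1}/\delta_m$ is uniform modulo $2\pi$, and
$$G_{n+1}=R_m\sin(\tilde\xi+a\cos\tilde\xi-e),\qquad a=\gamma_nR_m/\delta_m,\quad e=\gamma_ny_{n-1}/\delta_m.$$
For large $n$, (5.2) gives $a\in[1/A,1]$ and $|e|\le|y_{n-1}|/R_m$. By symmetry, and since $t\sin t\ge t^2/2$ on $[-1,1]$,
$$\mathbb E\sin(\tilde\xi+a\cos\tilde\xi)=\mathbb E[\cos\tilde\xi\,\sin(a\cos\tilde\xi)]\ge a/4.$$
Consequently,
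$$\mathbb E[G_{n+1}\mid\mathcal F_{n-1}]\ge\sum_m\chi_m(z_{n-1})\Gamma_m^s\Big(\frac1{4A}-\frac{|y_{n-1}|}{R_m}\Big).$$
On $\mathcal B$, this is non-negative for large $n$, and at least $c\gamma_n^s$ for large $n\in\mathcal I$. By (5.1), (5.6) holds with $l=2$.

**Case 4: $s=s_2$.** Write $\psi=\psi_\eta$. If $p\ge2$, set $J=0$. If $p<2$, use (5.3) with $R_m=\Gamma_m^{-s/r}$. Let $\tau:[0,\infty)\to[0,1]$ be continuous, concave and non-decreasing, with $\tau(0)=0$; it is chosen at the end. Define
$$u'(y)=\operatorname{sign}(y)\tau(|y|),\qquad g(y)=\tau(|y|)|\psi(y)|.$$
The function $g$ is $\eta$-Hölder, because concavity gives $\tau(a')-\tau(a)\le\min\{1,(a'-a)/a\}\le a^{-\eta}(a'-a)^\eta$ for $0<a<a'$.

- If $\eta=\alpha$, take $\omega=(\varepsilon,J)$, $B=-\psi(y)+\varepsilon R_J$ and $G=g(y)$.
- Otherwise $\eta=\upsilon$. Add to $\omega$ two random signs $\varsigma,\tilde\varsigma$ with means $-\psi(y)$ and $g(y)$, and take $B=\varsigma+\varepsilon R_J$ and $G=\tilde\varsigma$.

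In both situations, H1–H4 and (5.4) hold, $\mathbb E[G_n\mid\mathcal F_{n-1}]=g(y_{n-1})$, and the law of $\{y_n\}$ does not depend on $\tau$.

We first prove, by a discrete Tanaka-type argument, that
$$\sum_n\gamma_n|\psi(y_{n-1})|=\infty\quad\text{a.s. on }\mathcal B.\tag{5.8}$$
Let $\epsilon_n=\gamma_n^{s/\eta}=\gamma_n^{1-s/r}$ and $\Psi_n(y)=(y^2+\epsilon_n^2)^{1/2}$. This function is convex and $1$-Lipschitz. For $|y|\le\epsilon_n$ and $0\le x\le A\epsilon_n$,
$$\tfrac12\{\Psi_n(y+x)+\Psi_n(y-x)\}-\Psi_n(y)\ge cx^2/\epsilon_n.$$
If $p\ge2$, we use $x=\gamma_n$, for which $x^2/\epsilon_n=\gamma_n^{1+s}$. If $p<2$ and $n\in I_m$ is large, we use $x=\gamma_nR_m\in[\epsilon_n,A\epsilon_n]$. This value occurs with probability $R_m^{-p}$, and $R_m^{-p}x^2/\epsilon_n\ge\gamma_n\Gamma_m^s\ge c\gamma_n^{1+s}$.

Set $T_n=\Psi_n(y_n)-\Psi_n(y_{n-1})$. By Jensen's inequality and the Lipschitz property, for large $n$,
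$$\begin{aligned}\mathbb E[T_n\mid\mathcal F_{n-1}]&\ge-\gamma_n|\psi(y_{n-1})|+c\gamma_n^{1+s}\mathbf 1_{\{n\in\mathcal I,\ |y_{n-1}|\le\epsilon_n\}}\\&\ge-(1+c)\gamma_n|\psi(y_{n-1})|+c\gamma_n^{1+s}\mathbf 1_{\{n\in\mathcal I\}}.\end{aligned}$$
The second line uses $|\psi(y)|\ge\epsilon_n^\eta=\gamma_n^s$ for $|y|>\epsilon_n$. The partial sums of $\sum T_n$ are bounded on $\mathcal B$, since $\sup|\Psi_n-\Psi_{n-1}|\le\epsilon_{n-1}-\epsilon_n$. Also $|T_n|\le2\gamma_nW_n$, so $\sum(T_n-\mathbb E[T_n\mid\mathcal F_{n-1}])$ converges by (4.2). Now (5.1) yields (5.8).

It remains to choose $\tau$. In run $i$, put
$$Z_i(x)=\sum_n\gamma_n|\psi(y_{n-1})|\mathbf 1_{\{|y_{n-1}|\ge x\}}.$$
By (5.8), $Z_i(x)\uparrow\infty$ as $x\downarrow0$, almost surely on $\mathcal B$. For each $k\ge1$, choose $x_k>0$ such that $\mathbb P(\mathcal B\cap\{Z_i(x_k)\le4^k\})\le2^{-k}$ in all the runs $i\le k$. Define
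$$\tau(x)=\sum_{k\ge1}2^{-k}\min(1,x/x_k).$$
By the Borel–Cantelli lemma, in every run and almost surely on $\mathcal B$,
$$\sum_n\gamma_ng(y_{n-1})\ge2^{-k}Z_i(x_k)\ge2^k\qquad\text{for all large }k.$$
This is (5.6) with $l=1$. ∎

## References

[1] C. Andrieu, É. Moulines and P. Priouret, Stability of stochastic approximation under verifiable conditions, *SIAM J. Control Optim.* 44 (2005), 283–312.

[2] B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$, *Ann. Math. Statist.* 36 (1965), 299–303.

[3] M. Benaïm, A dynamical system approach to stochastic approximations, *SIAM J. Control Optim.* 34 (1996), 437–472.

[4] A. Benveniste, M. Métivier and P. Priouret, *Adaptive Algorithms and Stochastic Approximations*, Springer, 1990.

[5] V. S. Borkar, Stochastic approximation with 'controlled Markov' noise, *Systems Control Lett.* 55 (2006), 139–145.

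[6] H.-F. Chen and Y.-M. Zhu, Stochastic approximation procedures with randomly varying truncations, *Sci. Sinica Ser. A* 29 (1986), 914–926.

[7] P. Dupuis and H. J. Kushner, Stochastic approximation and large deviations: upper bounds and w.p.1 convergence, *SIAM J. Control Optim.* 27 (1989), 1108–1135.

[8] G. Fort, É. Moulines, A. Schreck and M. Vihola, Convergence of Markovian stochastic approximation with discontinuous dynamics, *SIAM J. Control Optim.* 54 (2016), 866–893; arXiv:1403.6803.

[9] D. Kh. Fuk and S. V. Nagaev, Probability inequalities for sums of independent random variables, *Theory Probab. Appl.* 16 (1971), 643–660.

[10] J. Hoffmann-Jørgensen, Sums of independent Banach space valued random variables, *Studia Math.* 52 (1974), 159–186.

[11] H. J. Kushner and G. Yin, *Stochastic Approximation and Recursive Algorithms and Applications*, 2nd ed., Springer, 2003.

[12] C. K. Lauand and S. Meyn, Revisiting step-size assumptions in stochastic approximation, arXiv:2405.17834.

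[13] J. Neveu, *Discrete-Parameter Martingales*, North-Holland, 1975.

[14] H. H. Nguyen, Q. Nguyen, A. D. Nguyen and S. T. Maguluri, Almost sure convergence of nonlinear stochastic approximation: an interplay of noise and step size, arXiv:2602.10580.

[15] N. Nguyen and G. Yin, Stochastic approximation with discontinuous dynamics, differential inclusions, and applications, arXiv:2108.12652.

[16] V. Tadić, Stochastic approximation with random truncations, state-dependent noise and discontinuous dynamics, *Stochastics Stochastics Rep.* 64 (1998), 283–326.

[17] V. G. Yaji and S. Bhatnagar, Stochastic recursive inclusions with non-additive iterate-dependent Markov noise, arXiv:1607.04735.
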